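\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,amsthm,tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Oriented bigons and the Reidemeister IIb move in HOMFLY-PT homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abel showed that HOMFLY-PT homology is not invariant under the Reidemeister IIb move, and that the tangle in this move behaves like a virtual crossing next to a negative crossing. We give a short proof of both statements. The local equivalence comes from one exact sequence of Koszul complexes, which we split by an explicit formula. The same argument makes a positive crossing on any oriented bigon virtual. Noninvariance then follows by comparing two diagrams of the Hopf link, each of which reduces to a single crossing.
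\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The triply-graded homology $\HH(D)$ of Khovanov and Rozansky \cite{KR08} can be computed from any oriented link diagram $D$, but their invariance theorem is restricted to braid closures. The obstacle is the Reidemeister IIb move, in which the two strands point in opposite directions. They suspected that this move changes their complex. Abel \cite{Ab17} confirmed the suspicion and determined what happens instead. The purpose of this text is to give a short proof of his theorem.

\begin{thm}[Abel; see Theorem \ref{thm:bigon} and Example \ref{exa:hopf}]\label{thm:main}
Let $D_1$, $D_2$, $D_3$ be oriented diagrams which agree outside a disc and meet the disc in the tangles $T_1$, $T_2$, $T_3$ of Figure \ref{fig:tangles}. Then $\HH(D_1)\cong tq^{-2}\HH(D_3)$. On the other hand, the diagrams can be chosen so that $\HH(D_1)$ is not isomorphic to any grading shift of $\HH(D_2)$.
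\end{thm}

\begin{figure}[h]
\begin{tikzpicture}
\begin{scope}
\draw[->,rounded corners] (0,0)--(1,1)--(2,0);
\draw (2,1)--(1.6,0.6);
\draw[rounded corners] (1.4,0.4)--(1,0)--(0.6,0.4);
\draw[->] (0.4,0.6)--(0,1);
\node[left] at (0,0) {$x_1$}; \node[left] at (0,1) {$y_1$};
\node[right] at (2,1) {$x_2$}; \node[right] at (2,0) {$y_2$};
\node at (1,1.15) {$v$}; \node at (1,-0.15) {$u$};
\node at (1,-0.8) {$T_1$};
\end{scope}
\begin{scope}[xshift=4.5cm]
\draw[->] (0,0) to[bend left=25] (2,0);
\draw[->] (2,1) to[bend left=25] (0,1);
\node[left] at (0,0) {$x_1$}; \node[left] at (0,1) {$y_1$};
\node[right] at (2,1) {$x_2$}; \node[right] at (2,0) {$y_2$};
\node at (1,-0.8) {$T_2$};
\end{scope}
\begin{scope}[xshift=9cm]
\draw[->,rounded corners] (0,0)--(1,1)--(2,0);
\draw (2,1)--(1.6,0.6);
\draw[->,rounded corners] (1.4,0.4)--(1,0)--(0,1);
\draw (0.5,0.5) circle (0.12);
\node[left] at (0,0) {$x_1$}; \node[left] at (0,1) {$y_1$};
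\node[right] at (2,1) {$x_2$}; \node[right] at (2,0) {$y_2$};
\node at (1,1.15) {$v$}; \node at (1,-0.15) {$u$};
\node at (1,-0.8) {$T_3$};
\end{scope}
\end{tikzpicture}
\caption{The left crossing is positive in $T_1$ and virtual in $T_3$. The right crossing is negative in both.\label{fig:tangles}}
\end{figure}

Abel's proof rests on the virtual crossing filtrations of Abel and Rozansky \cite{AR14}. He decomposes the resolution of $T_1$ with two MOY vertices by simplifying a twisted complex of virtual saddle maps, substitutes the MOY decompositions into the complex of $T_1$, and performs Gaussian elimination. His counterexample then uses a Z-move, a virtual Reidemeister move, and the HOMFLY-PT polynomial of the trefoil.

We need none of these tools. A positive crossing is the cone of an injective map, and we show that in $T_1$ this cone may be replaced by the cokernel. This requires a splitting in each homological degree, and the splitting is provided by the identity
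\[
sz+s(r-z)=sr.
\]
The sign of the second crossing plays no role, so we obtain a little more. Call a bigon in a diagram \emph{oriented} if its two edges form an oriented cycle.

\begin{thm}[See Theorem \ref{thm:bigon}]\label{thm:introbigon}
Let $c$ be a positive crossing of $D$ on an oriented bigon whose other corner is a positive or negative crossing. If $D'$ is obtained by making $c$ virtual, then $\HH(D)\cong tq^{-2}\HH(D')$.
\end{thm}

Several ingredients come from earlier work. The form in which we write a crossing, and the removal of marks, are due to Khovanov and Rozansky \cite{KR08}; see also Rasmussen \cite{Ra15}. The cancellation we use is the one behind invariance under the positive Reidemeister I move in \cite{KR08}, carried out here in the presence of a second crossing. The description of a MOY vertex as an extension of a virtual crossing by a smoothing is from \cite{KR07,AR14}. The closest direct calculation is that of Webster \cite{We07}. He studies the IIb tangle at the level of modules, eliminates variables by the linear relations, and arrives at a nonsplit surjection whose kernel corresponds to $T_2$.

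Among later work, Nakagane \cite{Na} detects noninvariance with the Euler characteristic of the part of lowest $q$-degree. Borodzik and Malashchuk \cite{BM26} take Abel's local equivalence as an input and deduce that any two knots have diagrams with the same homology up to a shift. Ballinger and Conners \cite{BC26} construct a different extension of HOMFLY-PT homology to tangles, which does respect the IIb move.

\subsection*{Outline of the paper.}
Section \ref{sec:homology} recalls the definition of $\HH(D)$ in the grading conventions of \cite{Ab17}. Section \ref{sec:general} contains the proofs of both theorems, and also recovers Abel's diagram of the unknot with the homology of a trefoil. The two standard facts from homological algebra that we use are proved in Appendix \ref{sec:appendix}.

\section{HOMFLY-PT homology of a diagram}\label{sec:homology}

\subsection{Koszul complexes}

Let $R$ be a polynomial ring over $\QQ$ whose variables have degree $q^2$. For $p\in R$ homogeneous of degree $q^k$, the \emph{Koszul complex} of $p$ is
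\[
[p]_R=(R\theta\xrightarrow{\,d_g\,}R),\qquad d_g\theta=p,\qquad \deg\theta=aq^k .
\]
The exponent of $a$ is the \emph{Hochschild degree}. The generator $\theta$ keeps its degree if a substitution turns $p$ into $0$. We write $[p_1,p_2]=[p_1]\otimes_R[p_2]$ and call its generators $\theta_1,\theta_2$.

Let $\KK(R)$ be the homotopy category of bounded complexes of graded free $R$-modules, possibly of infinite rank. A \emph{bicomplex} over $R$ is a bounded complex of such complexes. Its second differential $d_c$ commutes with $d_g$ and raises the \emph{homological degree}, which is recorded by $t$. Monomials in $q,a,t$ denote grading shifts.

As in \cite{KR08}, we write $X\simeq Y$ if $X$ and $Y$ are homotopy equivalent as complexes over $\KK(R)$. This relation is preserved by tensor products, by substitution of variables, and by restriction of scalars from $R[v]$ to $R$. Since $H_{d_g}$ is an additive functor on $\KK(R)$, equivalent bicomplexes have isomorphic iterated homology $H_{d_{c*}}(H_{d_g}(\cdot))$.

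\begin{lem}[Mark removal]\label{lem:mark}
Let $p\in R$ be a linear form and let $X$ be a bicomplex over $R[v]$. Then $[v-p]\otimes_{R[v]}X\simeq X|_{v=p}$ over $R$.
\end{lem}

\begin{lem}\label{lem:cone}
Let $0\to L\xrightarrow{\iota}M\xrightarrow{\pi}N\to0$ be an exact sequence of bicomplexes over $R$. Suppose that in each homological degree $\pi$ has a graded $R$-linear section commuting with $d_g$. Then the cone $(L\xrightarrow{\iota}tM)$ is equivalent to $tN$.
\end{lem}

Both lemmas are proved in Appendix \ref{sec:appendix}.

\subsection{The complex of a crossing}

For linear forms $s,r\in R$ define two bicomplexes
\begin{align*}
K^+(s,r)&=\bigl([s]\xrightarrow{\chi_i}tq^{-2}[sr]\bigr), & \chi_i(1)&=r, & \chi_i(\theta)&=\theta,\\
K^-(s,r)&=\bigl(t^{-1}[sr]\xrightarrow{\chi_o}[s]\bigr), & \chi_o(1)&=1, & \chi_o(\theta)&=r\theta.
\end{align*}
We say that a crossing is \emph{labeled} $(x_1,x_2;y_1,y_2)$ if its strands run from $x_1$ to $y_2$ and from $x_2$ to $y_1$. Its oriented smoothing then joins $x_j$ to $y_j$. Put $E=\QQ[x_1,x_2,y_1,y_2]$ and
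\begin{equation}\label{eq:forms}
\ell=y_1+y_2-x_1-x_2,\qquad s=y_1-x_1,\qquad r=y_1-x_2 .
\end{equation}
The bicomplex of such a crossing of sign $\eps$ is
\begin{equation}\label{eq:crossing}
C^\eps(x_1,x_2;y_1,y_2)=[\ell]\otimes_E K^\eps(s,r).
\end{equation}
Here $[\ell,s]$ belongs to the smoothing and $[\ell,sr]$ to the MOY vertex.

\begin{lem}\label{lem:symmetry}
The bicomplex \eqref{eq:crossing} is equivalent to the one assigned to a crossing in \cite{Ab17}. Moreover, $C^\eps(x_1,x_2;y_1,y_2)\simeq C^\eps(x_2,x_1;y_2,y_1)$.
\end{lem}

\begin{proof}
The sequences $\ell,s$ and $\ell,sr$ are regular. So the two terms of \eqref{eq:crossing} are free resolutions of $E/(\ell,s)$ and $E/(\ell,sr)$, and $\chi_i$ and $\chi_o$ lift multiplication by $r$ and by $1$. Resolutions and lifts are unique up to homotopy, so this description determines the complex over $\KK(E)$. The complex in \cite{Ab17} has the same description and the same shifts. Exchanging the indices fixes $\ell$ and replaces $s,r$ by $\ell-s,\ell-r$. This preserves both modules and changes the map between them at most by a sign.
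\end{proof}

\subsection{Khovanov-Rozansky homology}

An arc from $x$ to $y$ is assigned the complex $[y-x]$. A virtual crossing labeled $(x_1,x_2;y_1,y_2)$ is assigned $[y_1-x_2,\,y_2-x_1]$, the complex of its two arcs.

\begin{defn}
Cut a tangle diagram $D$ by marks into arcs, crossings and virtual crossings, and label the marks and endpoints by distinct variables. The bicomplex $C(D)$ is the tensor product of the complexes of the pieces over the polynomial ring in all the labels. We regard it as a bicomplex over the ring generated by the labels of the endpoints. If $D$ is closed, its \emph{HOMFLY-PT homology} is
\[
\HH(D)=H_{d_{c*}}(H_{d_g}(C(D))),
\]
and $\PP(D)$ denotes the Poincar\'e series of $\HH(D)$ in $q,a,t$.
\end{defn}

By Lemma \ref{lem:mark}, the choice of marks does not matter up to equivalence. Gluing is a tensor product, so an equivalence between the complexes of two tangles gives an isomorphism on $\HH$ for any two diagrams which differ by those tangles.

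\section{HOMFLY-PT homology for diagrams with an oriented bigon}\label{sec:general}

\subsection{A split exact sequence}

The following lemma is the whole of the local calculation.

\begin{lem}\label{lem:key}
Let $s,r\in R$ be linear forms, let $z$ be a new variable, and let $\eps=\pm$. Then, over $R$,
\[
K^+(s,z)\otimes_{R[z]}K^\eps(s,r-z)\simeq tq^{-2}K^\eps(s,r).
\]
\end{lem}

\begin{proof}
The map $\chi_i$ in $K^+(s,z)$ is bijective in Hochschild degree $1$ and is multiplication by $z$ in Hochschild degree $0$. Thus
\[
0\to[s]\xrightarrow{\chi_i}q^{-2}[sz]\to q^{-2}R[z]/(z)\to0
\]
is exact. Tensor it with $X=K^\eps(s,r-z)$, which is free over $R[z]$. Since $X|_{z=0}=K^\eps(s,r)$, we get an exact sequence
\begin{equation}\label{eq:ses}
0\to[s]\otimes X\to q^{-2}[sz]\otimes X\xrightarrow{\,\pi\,}q^{-2}K^\eps(s,r)\to0 .
\end{equation}
The cone of the first map is $K^+(s,z)\otimes X$. By Lemma \ref{lem:cone}, it remains to find a section of $\pi$ in each of the two homological degrees. Up to shifts, $\pi$ is given there by the maps
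\[
[sz,\,s]_{R[z]}\to[s]_R\qquad\text{and}\qquad[sz,\,s(r-z)]_{R[z]}\to[sr]_R
\]
which set $z=0$, $\theta_1=0$ and $\theta_2=\theta$. They have the $R$-linear sections
\[
1\mapsto1,\quad\theta\mapsto\theta_2\qquad\text{and}\qquad1\mapsto1,\quad\theta\mapsto\theta_1+\theta_2 .
\]
These preserve degrees. They commute with $d_g$ because $d_g\theta_2=s$ in the first case and $d_g(\theta_1+\theta_2)=sz+s(r-z)=sr$ in the second.
\end{proof}

\subsection{Making a positive crossing virtual}

Let $T^\eps$ be the tangle formed by a positive crossing labeled $(x_1,u;y_1,v)$ and a crossing of sign $\eps$ labeled $(v,x_2;u,y_2)$. Let $V^\eps$ be the result of making the first crossing virtual. In Figure \ref{fig:tangles} we have $T_1=T^-$ and $T_3=V^-$. Every oriented bigon as in Theorem \ref{thm:introbigon} can be labeled in this way, and by Lemma \ref{lem:symmetry} its position in the plane is irrelevant.

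\begin{thm}\label{thm:bigon}
For $\eps=\pm$ there are equivalences over $E$
\[
C(T^\eps)\simeq tq^{-2}C^\eps(x_1,x_2;y_1,y_2)\simeq tq^{-2}C(V^\eps).
\]
In particular, $C(T_1)\simeq tq^{-2}C(T_3)$.
\end{thm}

\begin{proof}
By \eqref{eq:crossing}, $C(T^\eps)$ is the following tensor product over $E[u,v]$:
\[
[y_1+v-x_1-u]\otimes[u+y_2-v-x_2]\otimes K^+(y_1-x_1,\,y_1-u)\otimes K^\eps(u-v,\,u-x_2).
\]
Use the first factor and Lemma \ref{lem:mark} to substitute $v=x_1+u-y_1$. In the notation \eqref{eq:forms}, the second factor becomes $[\ell]$, and $u-v$ becomes $s$. Put $z=y_1-u$, so that $E[u]=E[z]$ and $u-x_2=r-z$. Lemma \ref{lem:key} now gives
\[
C(T^\eps)\simeq[\ell]\otimes_E\bigl(K^+(s,z)\otimes_{E[z]}K^\eps(s,r-z)\bigr)\simeq tq^{-2}[\ell]\otimes_EK^\eps(s,r),
\]
which is the first equivalence. For the second, we have
\[
C(V^\eps)=[y_1-u,\,v-x_1]\otimes C^\eps(v,x_2;u,y_2),
\]
and two applications of Lemma \ref{lem:mark} substitute $u=y_1$ and $v=x_1$.
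\end{proof}

This proves Theorem \ref{thm:introbigon} and the first assertion of Theorem \ref{thm:main}.

\subsection{Failure of Reidemeister IIb}

Let $W(\eps_1,\dots,\eps_n)$ be a twist of two oppositely oriented strands, whose $k$th crossing has sign $\eps_k$ and is labeled $(v_{k-1},u_k;u_{k-1},v_k)$. An example is drawn in Figure \ref{fig:twist}.

\begin{figure}[h]
\begin{tikzpicture}
\draw[rounded corners] (0,0)--(1,1)--(1.4,0.6);
\draw[->,rounded corners] (1.6,0.4)--(2,0)--(3,1)--(4,0);
\draw (4,1)--(3.6,0.6);
\draw[rounded corners] (3.4,0.4)--(3,0)--(2.6,0.4);
\draw[rounded corners] (2.4,0.6)--(2,1)--(1,0)--(0.6,0.4);
\draw[->] (0.4,0.6)--(0,1);
\node[left] at (0,0) {$v_0$}; \node[left] at (0,1) {$u_0$};
\node at (1,1.2) {$v_1$}; \node at (1,-0.2) {$u_1$};
\node at (2,1.2) {$u_2$}; \node at (2,-0.2) {$v_2$};
\node at (3,1.2) {$v_3$}; \node at (3,-0.2) {$u_3$};
\node[right] at (4,1) {$u_4$}; \node[right] at (4,0) {$v_4$};
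\end{tikzpicture}
\caption{The twist $W(+,+,+,-)$. Its last two crossings form $T_1$.\label{fig:twist}}
\end{figure}

\begin{cor}\label{cor:twist}
If one of $\eps_1,\dots,\eps_n$ equals $\eps$ and all the others equal $+$, then
\[
C(W(\eps_1,\dots,\eps_n))\simeq(tq^{-2})^{n-1}C^\eps(v_0,u_n;u_0,v_n).
\]
\end{cor}

\begin{proof}
Theorem \ref{thm:bigon} says that the factors
\[
C^+(v_{k-1},u_k;u_{k-1},v_k)\otimes C^\eps(v_k,u_{k+1};u_k,v_{k+1})
\]
may be replaced by $tq^{-2}C^\eps(v_{k-1},u_{k+1};u_{k-1},v_{k+1})$. By Lemma \ref{lem:symmetry}, the same holds with the two signs in the opposite order. Now use induction on $n$.
\end{proof}

\begin{example}\label{exa:hopf}
For even $n$ we can close the twist in the plane by joining $u_n$ to $u_0$ and $v_n$ to $v_0$. Let $D_1$ be the closure of $W(+,+,+,-)$ and let $D_2$ be the closure of $W(+,+)$. These are diagrams of the positive Hopf link, and $D_2$ is obtained from $D_1$ by replacing $T_1$ with $T_2$.

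Put $S=\QQ[u_0,v_0]$ and $s=u_0-v_0$. For the labels $(v_0,u_0;u_0,v_0)$, the forms $\ell$ and $r$ of \eqref{eq:forms} both vanish. Hence Corollary \ref{cor:twist} gives
\[
C(D_1)\simeq(tq^{-2})^3\,[0]\otimes_SK^-(s,0),\qquad C(D_2)\simeq tq^{-2}\,[0]\otimes_SK^+(s,0).
\]
The factor $[0]$ only multiplies Poincar\'e series by $1+aq^2$. The terms $[s]$ and $[s\cdot0]$ of $K^\pm(s,0)$ have homology $S/(s)$ and $S\oplus aq^4S$. On these, $\chi_o$ induces a surjection with kernel $sS\oplus aq^4S$, while $\chi_i$ induces zero because $\chi_i(1)=0$. Therefore
\[
\PP(D_1)=t^2q^{-4}\left(\frac{1+aq^2}{1-q^2}\right)^2,\qquad
\PP(D_2)=\frac{1+aq^2}{1-q^2}\left(tq^{-2}+t^2q^{-4}\,\frac{1+aq^4}{1-q^2}\right).
\]
So $\HH(D_1)$ occupies one homological degree and $\HH(D_2)$ occupies two. No shift makes them isomorphic, and it follows that $C(T_1)$ is not equivalent to any shift of $C(T_2)$. This completes the proof of Theorem \ref{thm:main}.
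\end{example}

We finish by recovering two further results of \cite{Ab17}. Neither was used above.

\begin{example}
The twist $W(+,-,+)$ differs from a positive crossing by a Reidemeister IIb move. By Corollary \ref{cor:twist}, its complex is that of a negative crossing shifted by $t^2q^{-4}$. This is the crossing change exploited in \cite{BM26}.

Let $\sigma$ be the positive generator of the two-strand braid group, and insert $W(+,-,+)$ in place of the positive crossing in the closure of $\sigma^{-2}\sigma$. The result is Abel's five-crossing diagram $D$ of the unknot, and
\[
\HH(D)\cong t^2q^{-4}\HH(\widehat{\sigma^{-3}}).
\]
Thus $D$ has the homology of the left-handed trefoil up to a shift. For a braid closure, the Euler characteristic of $\HH$ is the HOMFLY-PT polynomial up to normalization \cite[Theorem 2]{KR08}. The polynomial of the trefoil is not a monomial multiple of that of the unknot, so $\HH(D)$ is not a shift of the homology of the unknot.
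\end{example}

\begin{rem}
The second section in the proof of Lemma \ref{lem:key} splits one homological degree of \eqref{eq:ses}, so over $R$
\[
[sz,\,s(r-z)]\cong[sr]_R\oplus q^2[s,\,s(r-z)].
\]
Replacing $\theta_2$ by $\theta_2-(r-z)\theta_1$ turns $[s,s(r-z)]$ into $(1+aq^4)[s]_{R[z]}$. Hence
\[
[sz,\,s(r-z)]\cong[sr]_R\oplus\frac{q^2+aq^6}{1-q^2}\,[s]_R ,
\]
where a power series denotes a direct sum of shifted copies. After taking $R=E$ and tensoring with $[\ell]$, this is the decomposition of the two-vertex resolution which \cite{Ab17} obtains from virtual crossing filtrations.
\end{rem}

\appendix

\section{Homological algebra of bicomplexes}\label{sec:appendix}

\subsection{A proof of Lemma \ref{lem:mark}}

The map $[v-p]\otimes X\to X/(v-p)X$ which kills $\theta X$ is surjective and commutes with both differentials. Since $X$ is free over $R[v]$, multiplication by $v-p$ is an isomorphism $X\to(v-p)X$. In each homological degree the kernel of our map is the cone of this isomorphism, so it is $d_g$-acyclic. A quasi-isomorphism between bounded complexes of graded free $R$-modules is a homotopy equivalence. Our map is therefore an isomorphism of complexes over $\KK(R)$. \qed

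\subsection{A proof of Lemma \ref{lem:cone}}

Let $Z=(L\xrightarrow{\iota}tM)$, and map $Z$ onto $tN$ by zero on $L$ and by $\pi$ on $tM$. The kernel $Z_0$ is the cone of the isomorphism $L\to\iota(L)$. So there is a map $h\colon Z_0\to Z_0$, commuting with $d_g$, such that $d_ch+hd_c=1$.

The given sections form a section $\varphi\colon tN\to Z$ which commutes with $d_g$. The map $\delta=d_c\varphi-\varphi d_c$ takes values in $Z_0$ and satisfies $\delta d_c=-d_c\delta$. Then $\varphi'=\varphi-h\delta$ is again a section commuting with $d_g$, and
\[
d_c\varphi'-\varphi'd_c=\delta-(d_ch+hd_c)\delta=0 .
\]
Hence $Z\cong Z_0\oplus tN$ as bicomplexes, with $Z_0$ contractible. \qed

\end{document}
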